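\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large Two-point functions and the continuum limit of lattice gauge
fields and other reflection-positive models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We prove that in dimension $d\ge4$, a power bound on the two-point function
of a local observable in an ergodic reflection-positive lattice state implies
a bound $C^n$ on its $n$-point functions at separated times. The constant
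depends neither on the model nor on the lattice spacing. This extends the
Glimm--Jaffe reduction of the continuum limit to a two-point estimate to
models without correlation inequalities. These include Wilson's gauge theory
with any compact group, at any coupling where phases do not coexist. Along a
subsequence, the correlation functions converge to those of a tempered
quantum field with positive metric, positive energy, and a finite speed of
propagation.

\section{Introduction}

To remove the cutoff from a lattice field theory, one needs bounds on all its
correlation functions, uniformly in the lattice spacing. The dependence on
the number of points also matters, since the return to real time rests on the
linear growth condition of Osterwalder and Schrader~\cite{OS}. In 1974, Glimm
and Jaffe~\cite{GJ1} found that for the $\varphi^4$ interaction it is enough
to bound the two-point function. Newman~\cite{N} sharpened their result and
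extended it to models with the Lee--Yang property. This reduction is a basic
tool in the study of scaling limits of ferromagnets~\cite{GJ2},~\cite{FFS}.

The known proofs use correlation inequalities or the location of zeros, and
they concern the spin variable of special ferromagnets. We know of no such
tools for non-Abelian lattice gauge theories~\cite{W},~\cite{OSe}, where,
moreover, every local observable is composite. Ba{\l}aban's ultraviolet
stability theorem~\cite{Bal} concerns effective densities in a finite volume.
In compactness criteria for renormalized observables, such as the recent ones
in~\cite{M}, the uniform bounds remain hypotheses. (A complete construction
of the Yang--Mills theory is claimed in the preprint~\cite{FS}; we have not
verified it and do not use it.) The question is thus whether the two-point
function controls the higher functions in gauge theories as well.

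We answer it affirmatively for $d\ge4$, using only reflection positivity and
ergodicity. Let $\phi$ be a local observable, already multiplied by its
renormalization constant, and let $R$ be the physical unit of length measured
in lattice units. If
$$
\|\phi\|_\infty\le R^p,\qquad
\la\phi(0)\phi(te_0)\ra\le(R/t)^{2p}\quad(1\le t\le R),
$$
then $|\la\phi(x_1)\cdots\phi(x_n)\ra|\le C^n$ whenever the times of the
points differ by at least $R$. Here $C$ depends only on $d$ and $p$, and the
remaining restrictions on $n$ and on the points disappear as $R\to\infty$
(Theorem~4). The two-point estimate is a hypothesis, as it is in~\cite{GJ1}.
For gauge theories we also assume that phases do not coexist, which ensures
that one and the same state is ergodic and positive for all the reflections
needed.

Several ingredients have classical origins. Reflection positivity in
coordinate and diagonal hyperplanes, and the repeated use of the Schwarz
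inequality, are taken from~\cite{FILS}. Both families of hyperplanes were
recently used by Qiu~\cite{Q} to estimate lattice differences of two-point
functions. Our auxiliary estimates are analogues of the infrared
bound~\cite{FSS} and of the Lieb--Robinson bound~\cite{LR}. We also use
Buchholz's argument for energy-decreasing operators~\cite{Bu}, a
double-commutator inequality of Bogoliubov type (cf.~\cite{DLS}), and a
quantitative form of the analyticity argument behind Borchers' theorem on
local projections~\cite{Bo}.

In Sec.~2, we bound the momentum by the energy. In Sec.~3, we show that the
real-time evolution defined by the transfer operator is almost local at low
energies. In Sec.~4, the field is multiplied by an almost central factor that
suppresses states differing from the vacuum throughout a very large region.
The main step is Sec.~5, where we prove a uniform energy bound for the
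resulting field. The $n$-point estimates and the continuum limit follow in
Sec.~6, and gauge theories are treated in Sec.~7.

\section{The transfer operators and their spectrum}

Throughout, $d\ge4$ and $s=d-1$, and $e_0,\dots,e_s$ is the standard basis of
$\R^d$. We consider random fields on the sites or links of a cubic lattice
refining $\Z^d$. A {\it local function} is a bounded measurable function of
finitely many variables, and its support is the union of the corresponding
sites and links. Translation by $y\in\Z^d$ is denoted by $\tau_y$. The
positive constants $C$ and $c$ may change from line to line. They depend only
on $d$ and, from Sec.~4 on, on the exponent $p$.

{\bf Definition 1.} A probability measure $\la\,\cdot\,\ra$ is {\it
admissible} if it is invariant under all isometries of $\Z^d$, ergodic under
the translations $\tau_y$, and reflection positive in each hyperplane
$x_i=m/2$ and $x_i\pm x_j=m$, $m\in\Z$. The last condition means that
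$\la\overline{\theta u}\,u\ra\ge0$, where $\theta$ is the reflection, for all
local $u$ supported in a closed half-space bounded by the hyperplane.

We fix an admissible state. Let $\n$ be one of the normals $\pm e_i$,
$\pm e_i\pm e_j$. Local functions supported in $\{\n\cdot x\ge0\}$ define
vectors $[u]$ in a Hilbert space $\HH_\n$ with the scalar product
$\la\overline{\theta u}\,v\ra$. If $w$ is supported in the slab
$0\le\n\cdot x\le\n\cdot y$, then the operator $S[u]=[w\,\tau_yu]$ has an
adjoint of the same form. For a unit vector $\eta=[u]$, iterating the Schwarz
inequality gives
\begin{equation}
\|S\eta\|^2\le\liminf_{N=2^l\to\infty}\bigl(\eta,(S^*S)^N\eta\bigr)^{1/N}.
\label{schwarz}
\end{equation}
In particular, $\|S\|\le\|w\|_\infty$. Taking $w=1$, we obtain commuting
contractions $V_y$, $\n\cdot y\ge0$, with $V_y^*=V_{-\theta y}$. Positivity
in the hyperplane through $\n/2$ shows that $V_\n\ge0$. We write
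$V_\n=e^{-H_\n}$, allowing the value $H_\n=+\infty$.

The following lemma is a discrete form of Bernstein's theorem on separate
analyticity. In it, $\nabla_1$ and $\nabla_2$ are the forward differences on
$\Z^2$.

{\bf Lemma 1.} {\it Let $1\le k\le a/100$. If $|f|\le1$ and
$|\nabla_1^{2k}f|,|\nabla_2^{2k}f|\le(2k/a)^{2k}$ on $\Z^2\cap[0,a]^2$, then
$|\nabla_1^i\nabla_2^{k-i}f(0)|\le(Ck/a)^k$ for $0\le i\le k$.}

{\bf Proof.} We measure a polynomial in the two shifts by the sum of the
moduli of its coefficients. Let $\mu_h$ be the average of the shifts by the
vectors of $\{0,\dots,h-1\}^2$. Then $\|\nabla_j\mu_h\|\le2/h$. Also
$1-\mu_h=b_1+b_2$, where $\|b_j\|\le2$ and $b_j=h\nabla_jb_j'$ with
$\|b_j'\|\le1$. Let $\Sigma_h$ be the sum of those terms in the binomial
expansion of $(\mu_h+(1-\mu_h))^{5k}$ in which the exponent of $\mu_h$ is at
least $k$. The other terms contain $(b_1+b_2)^{4k}$. Hence
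$$
\|\nabla_1^i\nabla_2^{k-i}\Sigma_h\|\le(C/h)^k,\qquad
1-\Sigma_h=h^{2k}(N_1\nabla_1^{2k}+N_2\nabla_2^{2k}),\quad\|N_j\|\le C^k.
$$
Choose a power of two $h_0$ between $a/100k$ and $a/50k$. Since $\Sigma_1=1$,
$$
1=\Sigma_{h_0}+\sum_{h=1,2,4,\dots,h_0/2}
\bigl[\Sigma_h(1-\Sigma_{2h})-\Sigma_{2h}(1-\Sigma_h)\bigr].
$$
We apply this identity to $\nabla_1^i\nabla_2^{k-i}f$ at the origin. All the
shifts that occur lie in $[0,a]^2$, and the result is at most
$(C/h_0)^k+\sum_h(Chk^2/a^2)^k\le(Ck/a)^k$. \hfill$\square$

{\bf Theorem 1.} {\it Let $y=\pm e_i$ and $\n\cdot y\ge0$, and let
$\n\cdot y=1$ if $\n$ is diagonal. Then $|1-V_y|\le CH_\n$.}

{\bf Proof.} The case $y=\n$ is trivial. By symmetry, we may take either
$\n=e_0$, $y=e_1$ or $\n=e_0+e_1$, $y=e_0$. Fix a vector $[u]$ with
$\|u\|_\infty\le1$, and let $\nu$ be its joint spectral measure. Consider
$f(x)=\la\overline{\theta u}\,\tau_xu\ra$ for $x\in\Z e_0+\Z e_1$ with
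$|x-a\n|\le a/10$, where $a$ is a large integer. For each of the two normals
$\n'=e_0,\,e_0+e_1$, the supports of $\theta u$ and $\tau_xu$ are separated
by a slab orthogonal to $\n'$ of width proportional to $a$. Thus $f(x)$ is a
matrix element of $V_{\n'}^g$, $g\ge a/5$, between vectors of norm at most
one. Its $m$th difference in the direction $\n'$ is therefore at most
$\|(1-V_{\n'})^mV_{\n'}^g\|\le(m/g)^m$. The two normals generate
$\Z e_0+\Z e_1$, and Lemma~1 gives, for $k\le ca$,
$$
\int|1-V_y|^{2k}e^{-aH_\n}\,d\nu\le(Ck/a)^{2k}.
$$
Put $k=\lfloor\gamma a\rfloor$, take the $a$th root, and let $a\to\infty$. On
the support of $\nu$ we obtain
$|1-V_y|\le C\gamma\,e^{H_\n/2\gamma}$ for all $0<\gamma\le c$. If
$H_\n\le c$, we take $\gamma=H_\n$ (or $\gamma\to0$ if $H_\n=0$). For
$H_\n>c$ the assertion is obvious. \hfill$\square$

From now on, $\HH=\HH_{e_0}$, $T=V_{e_0}=e^{-H}$, $\Omega=[1]$, and
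$V_{e_j}=e^{iP_j}$ with $-\pi<P_j\le\pi$. Points are written as $(t,x)$ with
$x\in\R^s$, and $\Pi_E$ is the spectral projection of $H$ for $[0,E]$.
Theorem~1 gives
\begin{equation}
|P|\le CH. \label{cone}
\end{equation}
A vector with $H=0$ is therefore invariant under all $V_y$. By ergodicity, it
is a multiple of $\Omega$.

{\bf Lemma 2.} {\it If $u$ is supported in $[0,a]^d$, where $a$ is a positive
integer, and $aE\le1$, then
$\|(\Pi_E-\Pi_0)[u]\|^2\le C(aE)^{s-1}\|u\|_\infty^2$.}

{\bf Proof.} Let $\|u\|_\infty=1$ and
$f(t,x)=\la\overline{\theta u}\,\tau_{(t,x)}u\ra$. For $t\ge0$ we have
$f(t,x)=\int e^{-tH+iPx}d\nu$, where $\nu$ is the spectral measure of $[u]$.
The function $f(-2a-t,x)$ has the same representation with another positive
measure $\nu'$, obtained from the vector $[\tau_{ae_0}\overline{\theta u}]$.

Let $\sum_{j=1}^{s+1}c_jg(j^2)$ be $(-1)^s$ times the divided difference of a
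function $g$ at the nodes $1,4,\dots,(s+1)^2$, and put
$\Theta(H)=\sum_jc_je^{-(j-1)aH}$. In the $s$th derivative of
$y\mapsto e^{-aH\sqrt y}$, all terms have the sign $(-1)^s$, and one of them
has a prefactor linear in $aH$. Hence $\Theta\ge0$, and $\Theta(H)\ge caH$
for $aH\le1$. Now
$$
\int\Theta(H)e^{iPx}\,d(\nu+\nu')=\sum_jc_j\bigl[f(-a+ja,x)+f(-a-ja,x)\bigr].
$$
The combination on the right annihilates polynomials in $t$ of degree less
than $2s$. It is thus a fixed linear combination of time differences of order
$2s$ and step $a$. For $|x|\ge Ca$, the two supports are separated by $c|x|$
in a spatial coordinate direction. Theorem~1, applied with that normal and
$y=e_0$, bounds the right-hand side by $C(a/|x|)^{2s}$. The sum of its moduli
over $x\in\Z^s$ is therefore at most $Ca^s$. Consequently, the distribution
of $P$ under $\Theta(H)\nu$ has a density bounded by $Ca^s$.
By~\eqref{cone}, $\nu\{E/2<H\le E\}\le C(aE)^{s-1}$, and it remains to sum
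over the energies $2^{-l}E$. \hfill$\square$

\section{The commutator estimate}

{\bf Definition 2.} An {\it observable} is a real local function $\phi$
supported in $[0,1]^d$ and invariant under the reflection $t\to1-t$. We write
$\phi(y)=\tau_y\phi$ and $G(t)=\la\phi\,\phi(te_0)\ra$.

The operator $\hat\phi[u]=[\phi\,\tau_{e_0}u]$ is self-adjoint, and
$\|\hat\phi\|\le\|\phi\|_\infty$. With
$\hat\phi(x)=e^{iPx}\hat\phi e^{-iPx}$ and $t_1<\dots<t_n$, we have
\begin{equation}
\la\phi(t_1,x_1)\cdots\phi(t_n,x_n)\ra=
\bigl(\Omega,\hat\phi(x_1)T^{t_2-t_1-1}\hat\phi(x_2)\cdots
\hat\phi(x_n)\Omega\bigr). \label{FK}
\end{equation}
Fix $c_0\in(0,1]$ such that $|P|\le1$ on $\HH_0=\Pi_{c_0}\HH$. Both $H$ and
$P$ are bounded on $\HH_0$, so no domain questions arise there. For an
operator $Y$ on $\HH_0$ and a function $f$ of time, we put
$$
Y(t,x)=e^{itH+iPx}Ye^{-itH-iPx},\qquad Y_f=\int f(t)Y(t,0)\,dt,
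$$
and omit an argument that is zero. Let
$$
\Phi=T^{-1/2}\Pi_{c_0}\hat\phi\,\Pi_{c_0}T^{-1/2},\qquad\psi=\Phi_\chi .
$$
Here $\chi$ is real and even, $|\chi(t)|\le C\exp(-|t|^{2/3})$, and its
Fourier transform satisfies $0\le\hat\chi\le1$, equals one on
$[-\eps/2,\eps/2]$, and vanishes outside $[-\eps,\eps]$. Such functions exist
in the Gevrey classes. The operator $\psi$ changes the energy by at most
$\eps$, and $\Pi_{\eps/2}(\psi-\Phi)\Pi_{\eps/2}=0$.

{\bf Theorem 2.} {\it There is an $\eps>0$, depending only on $d$, such that}
\begin{equation}
\|[\psi(t,x),\psi]\,\Pi_{100\eps}\|\le C\|\phi\|_\infty^2\exp(-c|x|^{1/3})
\quad\text{for } |x|\ge C|t|. \label{LRb}
\end{equation}

The passage from integer imaginary times to real times uses the next lemma.

{\bf Lemma 3.} {\it Let $f$ be a holomorphic function with values in a Banach
space, with $\|f\|\le1$ in the half-disk $\Re z>0$, $|z|<\varrho$. If
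$\|f\|\le e^{-\lambda}$ at the integers in this half-disk, then for
$|z|\le\varrho/8$,}
$$
\|f(z)\|\le C\exp\bigl(-c\,\Re z\cdot\min(1,\lambda/|z|)\bigr).
$$

{\bf Proof.} Put $k=\lfloor c\min(|z|,\lambda)\rfloor$ with a small $c$. We
may assume $k\ge1$. For real $x\in[|z|,2|z|]$, use Newton's interpolation
formula with $k$ consecutive integer nodes starting at $\lfloor x\rfloor$,
and bound the remainder by Cauchy's inequality. This gives
$\|f(x)\|\le2^ke^{-\lambda}+(2k/|z|)^k\le2e^{-k}$. In the half-disk of radius
$8|z|$, the segment $[|z|,2|z|]$ has harmonic measure at least $c\Re z/|z|$
at the point $z$. The two-constants theorem finishes the proof.
\hfill$\square$

{\bf Proof of Theorem 2.} Let $\|\phi\|_\infty=1$. First take $x\in\Z^s$ with
large $M=\max_j|x_j|$, say $x_1=M$, and put $m=2M$. For integers
$|l|\le M/4$, define
$$
\GG(l)[u]=\bigl[\phi(m,0)\,\phi(m+l,x)\,\tau_{(2m+1)e_0}u\bigr].
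$$
We claim that within this range of $l$, the differences of $\GG$ satisfy
\begin{equation}
\|\nabla^k\GG(l)\|\le(Ck/M)^k. \label{diff}
\end{equation}
Apply~\eqref{schwarz} to $S=\nabla^k\GG(l)$. The matrix element there is the
expectation of two end functions and $2N$ blocks of duration $4M+1$. Each
block contains one $\phi$ on the time axis and one $k$th time difference of
$\phi$ at the spatial point $x$. In the coordinate $t+x_1$, these $4N$
factors are separated by gaps of at least $M/2$. We may therefore compute the
expectation in $\HH_\n$ with $\n=e_0+e_1$, after including a bounded number
of blocks in the end functions. Put $V=V_{e_0}$ and
$g=\lfloor M/20\rfloor$, and let $\check\phi$ be a contraction on $\HH_\n$
that inserts $\phi$. Up to a sign, each difference, together with a part of
the adjacent gaps, is represented by
$$
V_\n^g\sum_{i=0}^k\binom ki(V-1)^i\,\check\phi\,(1-V)^{k-i}\,V_\n^g.
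$$
By Theorem~1, its norm is at most $(Ck/M)^k$. All the other factors are
contractions, and~\eqref{diff} follows.

Let $q(z)$ be the polynomial that interpolates $\GG$ at the integers
$|l|\le c_1M$. On the disk $|z|\le c_1M$, the $k$th term of Newton's formula
is at most $(Cc_1M/k)^k(Ck/M)^k$. We fix $c_1$ so small that $\|q(z)\|\le2$
on this disk. At the integers $l\ge2$ and $l\le-2$ of the disk, respectively,
$q$ agrees with
$$
T^m\hat\phi\,T^{z-1}\hat\phi(x)T^{m-z}\qquad\text{and}\qquad
T^{m+z}\hat\phi(x)T^{-z-1}\hat\phi\,T^m.
$$
These functions are holomorphic and bounded by one for $1<\pm\Re z<m$. We
apply Lemma~3 to their differences from $q$, on the lines $\Re z=\pm\sigma$,
where $\sigma=c_3M$ and $c_3\le c_1/20$. Inserting $\Pi_{c_0}$ between the
two fields costs $Ce^{-c_0\sigma}$. Put $\Pi=\Pi_{102\eps}$ and
$\tilde q(t)=\Pi T^{-m-1/2}q(-it)T^{-m-1/2}\Pi$. For $|\Re t|\le c_1M/20$ we
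obtain
$$
\begin{aligned}
\|\tilde q(t)-\Pi\,\Phi\,\Phi(t,x)\,\Pi\|&\le Ce^{510\eps M-c_2\sigma}
&&\text{if }\Im t=\sigma,\\
\|\tilde q(t)-\Pi\,\Phi(t,x)\,\Phi\,\Pi\|&\le Ce^{510\eps M-c_2\sigma}
&&\text{if }\Im t=-\sigma,
\end{aligned}
$$
where $c_2$ does not depend on $c_3$ or $\eps$.

Now integrate $\Pi[\Phi(t,x),\Phi]\Pi$ against the wave packet
$\exp(-(t-t_0)^2/M+i\omega(t-t_0))$, where $|t_0|\le c_1M/40$ and
$|\omega|\le\eps$. Move the contours for the two products to
$\Im t=\pm\sigma$, and replace both products by $\tilde q$ on
$|\Re t|\le c_1M/20$. By Cauchy's theorem, the two integrals of $\tilde q$
cancel up to the vertical sides of the rectangle. The result is at most
$$
CMe^{510\eps M}\bigl(e^{(c_3+\eps-c_2)\sigma}+e^{3\sigma-c_1^2M/1600}\bigr).
$$
Choosing first $c_3$ and then $\eps<c_0/102$ small, we make this
$O(e^{-cM})$.

To pass from wave packets to $\chi$, put
$\chi_1(t)=\chi(t)\sum_{j\le M^{1/3}}(t^2/M)^j/j!$. The terms with $j\ge1$
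have $L^1$ norms at most $C(Cj^2/M)^j$. Thus $\hat\chi_1$ is bounded and
supported in $[-\eps,\eps]$, and $\chi_1(t)e^{-t^2/M}$ is a superposition of
our wave packets with bounded total weight. Considering $|t|\le\sqrt M$ and
$|t|>\sqrt M$ separately, we see that it differs from $\chi$ by
$O(\exp(-cM^{1/3}))$ in $L^1$. This bounds $\Pi[\psi(t_0,x),\Phi]\Pi$.
Smearing the second field with $\chi$ gives~\eqref{LRb} for integer $x$.

Finally, momentum transfers on $\HH_0$ lie in $[-2,2]^s$. Let $\hat\chi_2$
equal one on that cube and vanish outside $(-3,3)^s$, with
$|\chi_2(x)|\le C\exp(-|x|^{2/3})$. Poisson summation gives
$\psi(t,x)=\sum_{y\in\Z^s}\chi_2(x-y)\psi(t,y)$, which
extends~\eqref{LRb} to real $x$. \hfill$\square$

\section{The dressed field}

We now fix $p>0$ and assume that for some $R\ge1$,
\begin{equation}
\|\phi\|_\infty\le R^p,\qquad G(t)\le(R/t)^{2p}\quad
\text{for all integers } 1\le t\le R. \label{hyp}
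\end{equation}
In this section and the next, all operators act on $\HH_0$, and $R$ exceeds a
constant depending on $d$ and $p$. A quantity is called {\it negligible} if
its norm is $O(\exp(-R^c))$. Let $\kappa_r$ and $h_r$ be the Gaussian
probability densities on $\R$ and $\R^s$ with Fourier transforms
$e^{-r^2\omega^2}$ and $e^{-r^2|k|^2}$. The numbers $2^{-l}R$, $l=0,1,\dots$,
are called {\it scales}. We put
$$
L=\exp(R^{1/8}),\qquad L_0=L^{1/(10s)},\qquad\psi_r=\psi_{\kappa_r},
$$
and let $w(x)$ be the probability density on $\R^s$ proportional to
$e^{-|x|/L}$. The size of the field in a region of diameter $L$ is measured
by the positive operators
$$
Y=\sum_{\text{scales }r\ge\sqrt R}(r/R)^{6p}\,\psi_r^2,\qquad
Z_0=\int w(x)Y(x)\,dx,\qquad Z=(Z_0)_{\kappa_{L_0}}.
$$
Their norms are at most $CR^{2p}$. Since
$\|\psi_r\Omega\|^2\le C\|e^{-rH}\Phi\Omega\|^2\le CG(\lfloor r\rfloor)$, the
number $\la Z\ra=(\Omega,Z\Omega)$ is at most $C$. This is the only use of
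the hypothesis on $G$.

{\bf Lemma 4.} {\it {\rm(a)} The commutators $[H,Z]$ and $[P,Z]$ and the
vector $(Z-\la Z\ra)\Omega$ are negligible.

{\rm(b)} For $|t|\le L_0$ and all $x$, the operators
$[Z(t,x),\psi]\Pi_{90\eps}$ and $[Z(t,x),Z]\Pi_{90\eps}$ have norms at most
$L^{-2.8}$.

{\rm(c)} The operator $(Z_0-Z)\Pi_{80\eps}$ is negligible.}

{\bf Proof.} (a) The two commutators are bounded by $CR^{2p}/L_0$ and
$CR^{2p}/L$. Next, $Z\Omega=\hat w(P)e^{-L_0^2H^2}Y\Omega$. It therefore
suffices to show that $\Pi'\psi_r^2\Omega$ is negligible, where
$\Pi'=\Pi_E-\Pi_0$ and $E=L_0^{-1/2}$. Replacing $\psi_r$ by
$\Phi_{\kappa_r}$ causes a negligible error. After a shift of contour, the
vector becomes
$$
\iint\kappa_r(t)\kappa_r(t'+ir)\,e^{itH}\,
\Pi'\Phi\,e^{-(r+i(t-t'))H}\Phi\Omega\,dt\,dt'.
$$
Up to negligible errors, we may restrict the integral to
$|t|,|t'|\le rR^{1/16}$ and omit the projection $\Pi_{c_0}$ between the two
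fields. It remains to estimate
$f(z)=R^{-2p}\Pi'\hat\phi T^z\hat\phi\Omega$ for $\Re z=r-1$ and
$|z|\le3rR^{1/16}$. This function is bounded by one in the right half-plane.
By Lemma~2, it is $O(\exp(-cR^{1/8}))$ at the integers up to $R^3$. Lemma~3
gives the bound $C\exp(-cR^{1/16})$.

(b) Theorem~2 implies
$\int\|[\psi(t,x),\psi]\Pi_{100\eps}\|\,dx\le CR^{2p}(1+|t|)^s$. Because
$w\le CL^{-s}$, both norms are at most $R^CL_0^sL^{-s}\le L^{-2.8}$. In the
same way,
\begin{equation}
\|[Z_0(t),Z_0]\Pi_{90\eps}\|\le R^C(1+|t|)^sL^{-s}\quad\text{for all }t.
\label{Z0}
\end{equation}

(c) We follow the argument of~\cite{Bu}. The operator $Z_0-Z$ is obtained
from $Z_0$ by the frequency multiplier $1-e^{-L_0^2\omega^2}$, which matters
only for $|\omega|\le1$. Put $\delta=L_0^{-2}$, and split the multiplier
smoothly and symmetrically into parts supported in $|\omega|\le2\delta$ and
in $\delta\le\pm\omega\le2$. The first part contributes an operator of norm
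at most $C(L_0\delta)^2R^{2p}$. The other two contribute $b+b^*$, where $b$
lowers the energy by at least $\delta$. Here $b=(Z_0)_f$ with
$\int(1+|t|)^s|f|\,dt\le C\delta^{-s-2}$. By~\eqref{Z0},
$$
\gamma:=\|[b,b^*]\Pi_{90\eps}\|\le R^C\delta^{-2s-4}L^{-s}.
$$
For $E\le90\eps$ we have
$$
\|b\Pi_E\|^2\le\|b^*\Pi_{E-\delta}\|^2\le\|b\Pi_{E-\delta}\|^2+\gamma.
$$
By iteration, $\|b\Pi_{80\eps}\|^2$ and $\|b^*\Pi_{80\eps}\|^2$ are at most
$C\gamma/\delta\le R^CL^{1-s}$. \hfill$\square$

We define the {\it dressed field} by
$$
\tpsi=J\psi J,\qquad J=(1+Z)^{-1},\qquad\tpsi_r=\tpsi_{\kappa_r}.
$$
A shift of contour shows that $e^{RH}Ze^{-RH}-Z$ is negligible. Hence
$\|e^{RH}Je^{-RH}\|\le2$, and $J$ raises the energy by at most $\eps$, up to
an error $2e^{-\eps R}$. Errors of this size are smaller than every negative
power of $L$. We may thus use low-energy commutator estimates inside products
with a few factors $J$ and $\psi$ on their right.

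{\bf Lemma 5.} {\it The dressed field satisfies}
\begin{equation}
\|[\tpsi(t,x),\tpsi]\,\Pi_{20\eps}\|\le L^{-2.7}\quad
\text{for } |t|\le L_0,\ |x|\ge C|t|+\sqrt R, \label{loc}
\end{equation}
\begin{equation}
\Pi_\eps\int h_L(x)\,\tpsi_r(x)^2\,dx\;\Pi_\eps\le C(R/r)^{6p}\quad
\text{for all scales } r\ge\sqrt R. \label{far}
\end{equation}

{\bf Proof.} To obtain~\eqref{loc}, expand the commutator, and use
$[J,\,\cdot\,]=-J[Z,\,\cdot\,]J$, Lemma~4(b), and Theorem~2. The last
contributes $R^C\exp(-cR^{1/6})\le L^{-3}$.

By Lemma~4(a),(b), $\tpsi_r^2$ and $\psi_rJ^4\psi_r$ differ negligibly on the
range of $\Pi_\eps$. The choice of $w$ gives $Z(x)\ge e^{-|x|/L}Z$, and
therefore $J(x)^4\le J(x)\le e^{|x|/L}J$. Also
$h_L(x)e^{|x|/L}\le Cw(x)$. Between two projections $\Pi_\eps$, and up to
negligible errors, we get
$$
\sum_r(r/R)^{6p}\!\int h_L\,\tpsi_r(x)^2dx\le
C\sum_r(r/R)^{6p}\!\int w\,\psi_r(x)J\psi_r(x)\,dx=CJZ_0=CJZ\le C.
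$$
The two equalities use Lemma~4(b) and~4(c). Each term on the left is positive,
which proves~\eqref{far}. \hfill$\square$

\section{The energy bound}

The next theorem is a lattice version of the polynomial energy bounds
of~\cite{FH}.

{\bf Theorem 3.} {\it Under assumption~\eqref{hyp},}
\begin{equation}
\|e^{-rH}\tpsi\,e^{-rH}\|\le C(R/r)^{3p},\qquad0<r\le R. \label{energy}
\end{equation}

We argue by contradiction. If the field were too large at some scale, then a
bounded function of it would be nearly zero far from the origin
by~\eqref{far}. Lemma~7 will show that in states of low energy it is then
small at the origin as well. Analyticity in time turns this into a bound on
the field itself.

Let $\ell$ be a large number and $K$ a power of two, both depending only on
$d$ and $p$. They are chosen at the end of the section, and {\it until then
the constants $C$ and $c$ do not depend on them}. The lower bound on $R$ may
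depend on them. Let $N$ be the maximum of
$(r/R)^{3p}\|e^{-rH}\tpsi e^{-rH}\|$ over all scales, and suppose that
$N\ge e^{2\ell}$. Since $\|\tpsi\|\le CR^p$, the maximum is attained at a
scale not less than $R^{2/3}$. We write that scale as $Kr$, so that
$r\ge\sqrt R$, and normalize the field by
$\xi=N^{-1}(r/R)^{3p}\tpsi$. Then
\begin{equation}
\|e^{-r'H}\xi e^{-r'H}\|\le(r/r')^{3p}\quad
\text{for all scales } r',\ \text{with equality for } r'=Kr. \label{max}
\end{equation}
It follows that $\|\Pi_E\xi\Pi_E\|\le C(1+rE)^{3p}$, and hence that
$\|(1+rH)^{-k}\xi(1+rH)^{-k}\|\le C$ for a fixed integer $k>3p$. A commutator
with $H$ differentiates the smearing function. Therefore, if
$f(t)=r^{-1}f_0(t/r)$,
\begin{equation}
\|(1+rH)^m\,\xi_f\,(1+rH)^{-m-2k}\|\le C_m\sum_{j\le m+k}\|f_0^{(j)}\|_1,
\qquad m=0,1,\dots. \label{poly}
\end{equation}
Put $\rho=\ell r$, $W=e^{-rH}$, and
$$
A=\xi_{\kappa_r},\qquad
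Q=e^{2\ell}\int\frac{A(t)^2\,dt}{r\cosh(t/r)},\qquad F=(1+Q)^{-1}.
$$
Let $X=(1-F)_f$, where $f(t)=\rho^{-1}f_1(t/\rho)$ and $f_1$ is a fixed
smooth probability density supported in $[-1,1]$. Thus $0\le X\le1$.

{\bf Lemma 6.} {\it We have $\|W^{-1}XW\|\le2$. If $X'$ is either $X$ or
$\rho[H,X]$, then}
\begin{equation}
\|[X(x),X']\,W\|\le C\bigl(e^{-c|x|/\rho}+L^{-2.5}\bigr). \label{XX}
\end{equation}

{\bf Proof.} The operator $W^{-1}QW$ is obtained from $Q$ by replacing
$\cosh(t/r)$ with $\cosh(t/r+i)$. The reciprocal of this function has a
positive real part. Hence $W^{-1}QW$ has a nonnegative real part, and
$\|W^{-1}FW\|\le1$. This proves the first assertion.

Using a smooth partition of unity, write $A=\sum_{m\in\Z}A_m$, where $A_m$ is
smeared over $|t-mr|\le r$ and obeys~\eqref{poly} with a right-hand side
$O(e^{-m^2/8})$. For $|t-t'|\le L_0/2$, expand $[A(t,x)^2,A(t')^2]W$
accordingly. If all four indices are smaller in modulus than both $R$ and
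$(c|x|-|t-t'|)/4r-1$, then~\eqref{loc} applies, because $W$ differs from
$\Pi_\eps W$ by at most $e^{-\eps\sqrt R}$. The other terms are estimated
by~\eqref{poly}. We obtain
$$
\|[A(t,x)^2,A(t')^2]W\|\le C\exp\Bigl(-\frac{c|x|-|t-t'|}{4r}\Bigr)+L^{-2.6}.
$$
For larger $|t-t'|$, the bound $C$ from~\eqref{poly} is sufficient.
Integration gives, for $|t|,|t'|\le\rho$,
$$
\|[Q(t,x),Q(t')]W\|\le Ce^{\ell(5-c|x|/\rho)}+L^{-2.5}.
$$
The same bound holds for the translates of $F$, by the identity
$[F_1,F_2]=F_1F_2[Q_1,Q_2]F_2F_1$ and the first paragraph. These commutators
are also bounded by $2$, and
$\min(1,e^{\ell(5-u)})\le e^{5-u}$. Averaging over $t$ and $t'$
yields~\eqref{XX}. \hfill$\square$

{\bf Lemma 7.} {\it Let $D=\int(h_\rho-h_L)(x)X(x)\,dx$. If $0<E\rho\le1$,
then $\Pi_ED\Pi_E\le C(E\rho)^{1/3}$.}

{\bf Proof.} The vector field $g=\int_\rho^L2a\nabla h_a\,da$ satisfies
$\operatorname{div}g=h_L-h_\rho$. Hence
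$$
D=\sum_ji[P_j,B_j],\qquad B_j=\int g_j(x)X(x)\,dx.
$$
We have $|g|\le C(\rho+|x|)^{1-s}$, $|\nabla g|\le C(\rho+|x|)^{-s}$, and
$\|g\|_1+\|\nabla g\|_1\le CL$. Since $s\ge3$, it follows that
$\|g\|_2^2\le C\rho^{2-s}$ and $\|\nabla g\|_2^2\le C\rho^{-s}$. Lemma~6 and
Young's inequality now give, for $B=B_j$,
\begin{equation}
\|[B,[H,B]]W\|+\sum_k\|[B,[P_k,B]]W\|+\rho^{-1}\|[B,[D,B]]W\|\le C\rho.
\label{double}
\end{equation}
Indeed, the first two terms are bounded by $C\rho^{s-1}\|g\|_2^2$ and
$C\rho^s\|g\|_2\|\nabla g\|_2$. For the third, Lemma~6 and the Jacobi
identity give
$$
\|[X(x),[X(z),X(y)]]W\|\le C\bigl(e^{-c(|x-z|+|y-z|)/\rho}+L^{-2.5}\bigr),
$$
and so that term is bounded by $C\rho^{2s-1}\|g\|_\infty^2$. In all three
cases, the errors $L^{-2.5}$ add at most $CL^{-1/2}$.

Put $\mu=(E\rho)^{2/3}/\rho$. By~\eqref{cone}, there is a $v_0>0$ such that
$|v\cdot P|\le H/2$ for $|v|\le v_0$. On this ball, the function
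$$
e(v)=\inf\operatorname{spec}(H+v\cdot P-\mu D)
$$
is continuous and takes values in $[-\mu,\mu]$. Let $\Gamma=8\mu/v_0^2$, and
let $v$ minimize $e(v)+\Gamma|v|^2$. Then $|v|\le v_0/2$. With
$\KK=H+v\cdot P-\mu D-e(v)\ge0$, the minimality of $v$ means that
\begin{equation}
\KK+u\cdot(P+2\Gamma v)+\Gamma|u|^2\ge0\qquad\text{for } |u|\le v_0/2.
\label{parab}
\end{equation}
Choose unit vectors $\eta_m$ with $\KK\eta_m\to0$, and let $\varpi$ be a
weak-$*$ limit point of the corresponding states. On the subspace $H>18\mu$,
we have $H+v\cdot P-e(v)\ge8\mu$, while $\|W^{-1}DW\|\le4$. Solving the
approximate eigenvalue equation on that subspace, as in~\cite{CT}, gives
$$
\|W^{-1}\eta_m\|\le e^{18\mu r}+\tfrac12\|W^{-1}\eta_m\|+o(1).
$$
Since $\mu r\le1$, it follows that $|\varpi(S)|\le C\|SW\|$ for every bounded
operator $S$. In particular, $\varpi([B,[\KK,B]])\le C\rho$
by~\eqref{double}.

In~\eqref{parab}, take $u=\lambda\alpha e_j$ with real $\alpha$ and small
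real $\lambda$. Conjugate by $e^{i\lambda B}$ and apply $\varpi$. The
resulting function of $\lambda$ is nonnegative and vanishes at zero. Its
second-order coefficient is therefore nonnegative:
$$
\tfrac12\varpi([B,[\KK,B]])+\alpha\,\varpi(i[P_j,B])+\Gamma\alpha^2\ge0.
$$
As $\alpha$ is arbitrary, $\varpi(i[P_j,B_j])^2\le C\Gamma\rho$. Thus
$|\varpi(D)|\le C\sqrt{\mu\rho}$. Now $\varpi(\KK)=0$ implies
$e(v)\ge-\mu\varpi(D)$, and $\KK\ge0$ gives
$$
D\le2H/\mu+C\sqrt{\mu\rho}.
$$
With our choice of $\mu$, this is the assertion. \hfill$\square$

{\bf Proof of Theorem 3.} Since $1-F\le Q$, estimate~\eqref{far} gives
$$
\Pi_\eps\int h_L(x)X(x)\,dx\;\Pi_\eps\le Ce^{2\ell}N^{-2}\le Ce^{-2\ell}.
$$
Between two projections $\Pi_E$, the operator $\int h_\rho X$ differs from
$1-F$ by at most $CE\rho$, by~\eqref{cone}. Take $E=c_4/\rho$ with a
sufficiently small constant $c_4\le1$. For large $\ell$, Lemma~7 then yields
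\begin{equation}
\Pi_EF\,\Pi_E\ge\tfrac12\Pi_E. \label{half}
\end{equation}

For a unit vector $\eta$, consider $f(z)=\Pi_EAe^{-izH}F\eta$ in the
half-plane $\Im z\le0$. By~\eqref{poly}, $\|f\|\le\|\Pi_EA\|\le C$. The
inequality $FQF\le1$ implies
$$
\int\frac{\|f(t)\|^2\,dt}{r\cosh(t/r)}\le e^{-2\ell},\qquad\text{so that}
\qquad\frac1{2\rho}\int_{-\rho}^{\rho}\|f(t)\|^2dt\le e^{-\ell}.
$$
Let $\sigma=\sqrt\ell/E=\ell^{3/2}r/c_4$. On $[-\rho,\rho]$, the Poisson
kernel of the point $-i\sigma$ is comparable to $1/\sigma$, and its mass
there is at least $c/\sqrt\ell$. The subharmonicity of $\log\|f\|$ and
Jensen's inequality give $\|f(-i\sigma)\|\le Ce^{-c\sqrt\ell}$. Hence
$$
\|\Pi_EAe^{-\sigma H}F\|\le Ce^{-c\sqrt\ell}.
$$
By~\eqref{half}, every unit vector in the range of $\Pi_E$ has the form
$\Pi_EF\eta$ with $\|\eta\|\le2$. Moreover,
$\|e^{-\sigma H}(1-\Pi_E)\|\le e^{-\sqrt\ell}$. Consequently,
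$$
\|\Pi_EAe^{-\sigma H}\Pi_E\|\le Ce^{-c\sqrt\ell}.
$$
Because $E\le1/r$, the Gaussian smearing can be undone at these energies.
Namely, $\Pi_E\xi\Pi_E=\Pi_EA_{f_2}\Pi_E$ with $\|f_2\|_1\le C$, where
$\hat f_2(\omega)$ is $e^{r^2\omega^2}$ cut off smoothly outside
$|\omega|\le1/r$. The last estimate thus holds with $\xi$ in place of $A$.
Treating the energies above $E$ by~\eqref{max} with $r'=r$, we arrive at
$$
\|e^{-2\sigma H}\xi e^{-2\sigma H}\|\le Ce^{-c\sqrt\ell}.
$$
Now let $K$ be a power of two between $2\ell^{3/2}/c_4$ and
$4\ell^{3/2}/c_4$. Then $Kr\ge2\sigma$, and the equality in~\eqref{max} gives
$(4\ell^{3/2}/c_4)^{-3p}\le Ce^{-c\sqrt\ell}$. This fails for a sufficiently
large $\ell$ depending only on $d$ and $p$. For that $\ell$ we must have
$N<e^{2\ell}$, which proves~\eqref{energy} for all scales, and hence for all
$0<r\le R$. \hfill$\square$

\section{The $n$-point functions and their continuum limit}

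{\bf Theorem 4.} {\it Let $d\ge4$ and $p>0$. There are constants $C,c>0$,
depending only on $d$ and $p$, with the following property. Let an observable
$\phi$ in an admissible state satisfy~\eqref{hyp}. If $n\le R^c$ and the
points $(t_i,x_i)\in\Z^d$ lie in a ball of radius $\exp(R^c)$ and satisfy
$t_{i+1}-t_i\ge R$, then}
$$
|\la\phi(t_1,x_1)\cdots\phi(t_n,x_n)\ra|\le C^n.
$$

{\bf Proof.} For bounded $R$ this follows from $\|\phi\|_\infty\le R^p$. Let
$R$ be large, move the first point to the origin, and put
$\delta_i=t_{i+1}-t_i$. In~\eqref{FK}, we may insert the projection
$\Pi_{\eps/2}$ in each gap, replace $\Phi$ by $\psi$, and remove the
projections again. The total error is at most $n(CR^p)^ne^{-\eps R/4}$. The
result is $(\Omega,\eta_1)$, where
$$
\eta_i=\psi(x_i)e^{-\delta_iH}\psi(x_{i+1})\cdots\psi(x_n)\Omega.
$$
If $c$ is small, Lemma~4 shows that $Z(x_i)-Z$, $[Z,e^{-\delta_iH}]$,
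$[Z,\psi(x_i)]e^{-RH}$, and $(Z-\la Z\ra)\Omega$ are all
$O(\exp(-R^{c'}))$ for some $c'>2c$. We commute $Z$ to the right until it
reaches $\Omega$. It follows that on the vectors $\eta_i$ and
$e^{-\delta_{i-1}H}\eta_i$, each $J(x_j)$ acts as multiplication by
$(1+\la Z\ra)^{-1}$, up to an error $n(CR^p)^{n-i+1}\exp(-R^{c'})$. Inserting
these factors one at a time, we obtain
\begin{multline}
\la\phi(t_1,x_1)\cdots\phi(t_n,x_n)\ra=
(1+\la Z\ra)^{2n}\bigl(\Omega,\tpsi(x_1)e^{-\delta_1H}\tpsi(x_2)\cdots
\tpsi(x_n)\Omega\bigr)\\
+O\bigl(n^2(CR^p)^n\exp(-R^{c'})\bigr). \label{compare}
\end{multline}
The error is negligible for $n\le R^c$. The main term is at most $C^n$, by
Theorem~3 with $r=R/2$ and the bound $\la Z\ra\le C$. \hfill$\square$

{\bf Theorem 5.} {\it Let $\phi_k$ be observables in admissible states
$\la\,\cdot\,\ra_k$, satisfying~\eqref{hyp} with a common exponent $p$ and
with $R=R_k\to\infty$. Then, along a subsequence, all the functions
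$$
\la\phi_k(\lfloor R_ky_1\rfloor)\cdots\phi_k(\lfloor R_ky_n\rfloor)\ra_k,
\qquad y_i\in\R^d,
$$
converge locally uniformly on the set of configurations with distinct times.
If $\delta$ is the least difference of the times, the limits obey
\begin{equation}
|S_n(y_1,\dots,y_n)|\le C^n\min(1,\delta)^{-pn}. \label{growth}
\end{equation}
They are the imaginary-time values of tempered distributions $\mathcal W_n$
that are Hermitian, translation invariant, and positive in the sense of
Wightman. The energy--momentum spectrum lies in the cone $|P|\le CH$, and the
field commutes with itself at separations $|x|>C|t|$.}

{\bf Proof.} Suppressing the index $k$, consider
$$
(1+\la Z\ra)^{2n}\bigl(\Omega,\tpsi(Rz_1,Rx_1)\cdots
\tpsi(Rz_n,Rx_n)\Omega\bigr).
$$
These functions are entire in the $z_i$. By Theorem~3, they are bounded by
$C^n\min(1,\delta)^{-3pn}$ where $\Im(z_{i+1}-z_i)\ge\delta$.
By~\eqref{cone}, their first derivatives in the $x_i$ are also bounded there,
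uniformly in $k$. A diagonal subsequence therefore converges locally
uniformly for every $n$. A uniform power bound in a tube implies that the
boundary values converge as tempered distributions as well
(see~\cite{V}). We denote their limits by $\mathcal W_n$.

At $z_i=it_i$, formula~\eqref{compare} identifies the limit with that of the
lattice correlation functions. For $\delta\le1$, the observable
$(\delta/2)^p\phi_k$ satisfies~\eqref{hyp} with $\delta R_k/2$ in place of
$R$. Theorem~4 thus gives~\eqref{growth}.

Hermiticity, positivity, translation invariance, and the spectrum condition
hold for each $k$, and they pass to the limit. To prove commutativity, smear
each field with a smooth function of compact support. By Theorem~3 and the
argument for~\eqref{poly}, the vector $\eta$ standing to the right of the
commutator satisfies $\|(1+RH)^m\eta\|\le C_m$ for every $m$. Here the
constants also depend on the test functions. The component of $\eta$ with
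energy above $20\eps$ is therefore $O(R^{-m})$, whereas the commutator has
norm $O(R^{2p})$. On the other component we apply~\eqref{loc}.
\hfill$\square$

Estimate~\eqref{growth} gives the linear growth condition of~\cite{OS} on
time-ordered configurations.

\section{Application to lattice gauge theory}

Let the gauge group be any compact group of unitary matrices. We place
Wilson's model~\cite{W} on the links of $\frac12\Z^d$, with the weight
$\exp(\beta\sum_\square\Re\operatorname{tr}U_\square)$, $\beta\ge0$. A
coupling $\beta$ is called {\it regular} if there is only one Gibbs measure
invariant under $\Z^d$. Let $\phi_\beta$ be the sum of
$\Re\operatorname{tr}U_\square$ over the plaquettes with a vertex at the
center of $[0,1]^d$, minus its expectation. We divide it by a fixed number so
that $\|\phi_\beta\|_\infty\le1$. This is the lattice form of
$\operatorname{tr}F_{\mu\nu}F_{\mu\nu}$, and its two-point function is
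denoted by $G_\beta$.

{\bf Theorem 6.} {\it Let $d\ge4$.

{\rm(a)} Let the couplings $\beta_k$ be regular and let $R_k\to\infty$.
Suppose that the renormalization constants $0<\gamma_k\le R_k^p$ satisfy
$\gamma_k^2G_{\beta_k}(t)\le(R_k/t)^{2p}$ for $1\le t\le R_k$. Then the
conclusions of Theorems~4 and~5 hold for the fields
$\gamma_k\phi_{\beta_k}$.

{\rm(b)} Either $G_\beta(t)$ decreases faster than every power of $t$,
uniformly over all regular couplings, or the parameters in {\rm(a)} can be
chosen so that the limit has $S_1=0$ and $S_2(0,e_0)=1$.}

{\bf Proof.} (a) We check that the state at a regular coupling is admissible.
By uniqueness, it is invariant under the isometries of $\Z^d$. It is extreme
among the invariant Gibbs measures, and hence ergodic (\cite{Ge}, Chap.~14).
Also by uniqueness, it is the limit of the measures on any sequence of tori
whose shortest periods tend to infinity.

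The hyperplanes in Definition~1 all pass through lattice sites. For
coordinate hyperplanes, reflection positivity on cubic tori follows by
conditioning on the links in the two fixed hyperplanes. For the hyperplane
$x_i=x_j$, take the torus with periods $m(e_i+e_j)$, $m(e_i-e_j)$, and
$me_l$ for $l\ne i,j$. The reflection fixes the hyperplanes $x_i-x_j=0$ and
$x_i-x_j=m$, which divide the torus into two halves. No link crosses them. A
plaquette that crosses one of them is cut along its diagonal, and its weight
is $\exp(\beta\Re\operatorname{tr}U_+U_-^{-1})$, where $U_+$ and
$U_-=\theta U_+$ are the holonomies of its two halves. This kernel is
positive definite, so the torus measure is reflection positive
(cf.~\cite{OSe},~\cite{FILS}). The property passes to the limit, and the
remaining hyperplanes follow by symmetry.

(b) Suppose that $t_k^{2p}G_{\beta_k}(t_k)\to\infty$ for some $p>0$ and some
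regular $\beta_k$. Let $R_k$ maximize $t^{2p}G_{\beta_k}(t)$ over the
integers $1\le t\le t_k$, and put $\gamma_k=G_{\beta_k}(R_k)^{-1/2}$. Since
$G_\beta\le1$, we have $R_k\to\infty$. The maximum tends to infinity, so
$\gamma_k\le R_k^p$ for large $k$. The two-point estimate in~(a) holds by the
choice of $R_k$, with equality at $t=R_k$. \hfill$\square$

\section{Concluding remarks}

Theorems~4 and~5 do not refer to an action. They apply, for example, to every
observable of the nearest-neighbor Ising and Potts ferromagnets in the states
with constant boundary conditions, at any temperature. These states are
ergodic and are limits of measures in boxes symmetric about any prescribed
hyperplane through sites, so that on an even refinement of $\Z^d$ they are
admissible without further assumptions. By the proof of Theorem~6(b), any
observable in an admissible state whose truncated two-point function does not
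decrease faster than all powers has a nonzero subsequential scaling limit.

For non-Abelian gauge theories at weak coupling, neither the regularity of
$\beta$ nor the two-point estimate up to the correlation length is proved
here. We also make no claim about rotation invariance, uniqueness of the
vacuum in the limit, non-Gaussianity, or a mass gap, all of which belong to
the Yang--Mills problem of~\cite{JW}. Our estimates concern configurations
with distinct times, which suffice to determine the real-time distributions.
Finally, the condition $d\ge4$ enters through Lemma~7, where $|x|^{1-s}$ must
be square integrable at infinity in $\R^s$. The integral diverges
logarithmically for $d=3$, and the argument does not cover that case.

\end{document}
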